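\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Blow-up for the non-cutoff Boltzmann equation]
{Finite-time blow-up for the non-cutoff Boltzmann equation
with a small H\"older force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q20, 35B44, 35H10}

\begin{abstract}
We consider the spatially inhomogeneous Boltzmann equation without angular
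cutoff in dimension three, for the inverse power potentials $r^{-p}$ with
$p>2$. We construct a smooth compactly supported datum and an arbitrarily
small H\"older continuous external force, smooth except at one point of
space-time, for which the solution and its density become unbounded in finite
time. The H\"older exponent can be any number below $(p-2)/(p+2)$, the value
that is critical for the scaling of the fractional Kolmogorov operator.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{B}
\partial_tf+v\cdot\nabla_xf-\nabla_xV(t,x)\cdot\nabla_vf=Q(f,f),
\qquad (x,v)\in\R^3\times\R^3,
\end{equation}
where $V$ is an external potential and
\[
Q(f,h)=\iint_{\R^3\times\mathbb S^2}B\,(f'_*h'-f_*h)\,d\sigma\,dv_*,\qquad
v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
Let $\theta$ be the angle between $\sigma$ and $v-v_*$. The kernel
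$B=|v-v_*|^\gamma b(\cos\theta)$ is supported in $0<\theta\le\pi/2$, and we
assume that
\begin{equation}\label{kernel}
b(\cos\theta)\asymp\theta^{-2-2s},\qquad 0<s<\tfrac12,\qquad -2s<\gamma<1 .
\end{equation}
The pair potential $r^{-p}$ gives $s=1/p$ and $\gamma=1-4/p$, so that
\eqref{kernel} contains every $p>2$.

Because of the angular singularity, $Q(f,\cdot)$ acts like a fractional
diffusion \cite{ADVW}. This led to the study of the model
$\partial_t+v\cdot\nabla_x+a(t,x,v)(-\Delta_v)^s$, first by Morimoto and Xu
\cite{MX} in the $C^\infty$ class and then by Chen, Li and Xu \cite{CLX} in
Gevrey classes. The aim was a general smoothing theorem for the inhomogeneous
Boltzmann equation. For $V=0$, smoothing is now known locally in time
\cite{AMUXY}, and near equilibrium, where solutions are global \cite{GS} and
Gevrey regular \cite{CLX2}. Imbert and Silvestre \cite{IS} obtained smoothness
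for as long as the mass, energy and entropy densities remain under control.
Results for large solutions thus rest on an assumed bound, as does the
semilinear theorem of \cite{CLX}, which starts from a solution in
$L^\infty_{loc}$. The basic question is whether such a bound can fail in
finite time.

The first singularities were found only recently. They are lifted from
implosions of the compressible Euler equations, for the Landau equation in
\cite{BCGJVY}, for the cutoff Boltzmann equation in \cite{JSWZZ}, and without
cutoff in \cite{CGJSY}. These works need no force. However they require
$\gamma>\sqrt3$, which excludes all inverse power laws, and $f$ itself stays
bounded in them. Golding, Henderson and Silvestre \cite{GHS} showed that the
known smooth isentropic implosions cannot be lifted when $\gamma<\sqrt3$. For
the Landau equation with smaller $\gamma$ there are homoenergetic
singularities \cite{CGN}, which have infinite mass and again keep $f$ bounded.

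We give a different mechanism, which applies to the physical kernels. A
\emph{weak solution} is a function $f\ge0$, weakly continuous in time, that
satisfies \eqref{B} in distributions with $Q$ defined by \eqref{weak} below. A
\emph{smooth solution} on $[0,T']$ is a nonnegative solution in
$C^1([0,T'];\mathcal S(\R^6))$. We write $\rho_f=\int f\,dv$.

\begin{thm}\label{main}
Assume \eqref{kernel}. Let $0<\alpha<\frac{1-2s}{1+2s}$ and $\eta>0$. There
exist $T\in(0,\eta)$, a datum $0\le f_0\in C_0^\infty(\R^6)$, and a compactly
supported potential $V$, of class $C^\infty$ away from the point $(T,0)$, with
\[
\|\nabla_xV\|_{C^\alpha([0,T]\times\R^3)}
+\iint f_0\,(1+|v|^2+|\log f_0|)\,dx\,dv\le\eta ,
\]
for which \eqref{B} has a weak solution $f$ on $[0,T)$ with $f(0)=f_0$ and the
following properties.
\begin{enumerate}
\item[(i)] For all $T'<T$ and all $m$, the function $(1+|x|+|v|)^mf$ is bounded
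on $[0,T']\times\R^6$.
\item[(ii)] For some $\beta\in(2s,1)$ and some sequence $T_k\uparrow T$,
\[
\|f(T_k)\|_{L^\infty}\asymp(T-T_k)^{-1-\frac{3+\gamma}\beta},\qquad
\|\rho_f(T_k)\|_{L^\infty}\asymp(T-T_k)^{-1-\frac\gamma\beta}.
\]
Both quantities tend to infinity.
\item[(iii)] Every smooth solution with datum $f_0$ on an interval $[0,T']$,
$T'<T$, is equal to $f$.
\end{enumerate}
In particular, no smooth solution with datum $f_0$ is bounded on $[0,T)$.
\end{thm}

\begin{rmk}
The datum, and the potential away from $(T,0)$, may be taken in any Gevrey
class of index larger than one. The force does not act in the maximum
principle, so it cannot make a solution of the linear model unbounded. The
growth of $f$ is produced by the nonlinearity. Under the scaling
$(t,x,v)\sim(r^{2s},r^{1+2s},r)$ of the model, a force has size $r^{1-2s}$, so
the theorem reaches every exponent below the critical one.
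\end{rmk}

\begin{rmk}
The force is essential to our construction, and the case $V=0$ remains open for
inverse power laws. We also do not prove that $f$ is smooth before the time
$T$. We prove (i) and (iii) instead.
\end{rmk}

The mechanism is the runaway evaporative cooling known in the physics of
trapped atoms \cite{KD,LRW}. A small cloud is held in a box with walls of
finite height. Collisions lift some particles over the walls, and the remaining
gas cools. We then compress it into a smaller and shallower box, where it
collides faster, and repeat. The difficulty is that the evaporated particles
remain in the system. They might heat the cloud through grazing collisions, or
concentrate on their own. We control them by a barrier at high velocity and by
a De Giorgi iteration that needs no lower bound on the density. The gain of
integrability in that iteration comes from Serre's compensated integrability
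\cite{Se}, as in \cite{SS} for scalar conservation laws.

Section \ref{s2} collects the estimates on $Q$. The trap and the barriers are
built in Section \ref{s3}. In Section \ref{s4} we show that one step of
evaporation and compression reproduces the initial situation at a smaller
scale. Theorem \ref{main} is deduced in Section \ref{s5}.

\section{Estimates for the collision operator}\label{s2}

We fix $\beta\in(2s,1)$ with $\alpha<\frac{1-\beta}{1+\beta}$, and then $q$
such that
\begin{equation}\label{q}
3+\gamma+\max\{2s,\gamma\beta\}<q<q_0:=3+\gamma+\beta .
\end{equation}
The number $a=\frac{q-3}{1+\beta}$ satisfies $\max\{\gamma,0\}<a<1$.

We shall work with the regularized equation
\begin{equation}\label{reg}
\cL f=Q(f,f),\qquad \cL=D-\nu\Delta_v,\qquad
D=\partial_t+v\cdot\nabla_x-\nabla_xV\cdot\nabla_v,
\end{equation}
in which the kernel is replaced by
\[
\min\{|v-v_*|^\gamma,M\}\,b(\cos\theta)\,\one_{\theta\ge\theta_0},\qquad
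0<\theta_0\le\nu\le1\le M .
\]
We keep the letters $B$ and $Q$. Constants never depend on $(\nu,\theta_0,M)$,
and the estimates of this section also hold for the original kernel with
$\nu=0$. For $\kappa>0$ put
\[
R_\kappa f(x,v)=\kappa^{-q_0}f(\kappa^{-1-\beta}x,\kappa^{-1}v).
\]
If $f$ solves \eqref{reg}, then so does $R_\kappa f(\kappa^{-\beta}t)$, with
the potential $\kappa^2V(\kappa^{-\beta}t,\kappa^{-1-\beta}x)$ and the
parameters $(\kappa^{2-\beta}\nu,\theta_0,\kappa^\gamma M)$.

Below, integrals containing $B$ are taken over $\sigma$ and $v_*$, and also
over $v$ when no free variable remains. We have
\begin{equation}\label{weak}
\int Q(f,h)\phi\,dv=\int Bf_*h\,(\phi'-\phi).
\end{equation}
The cancellation lemma of \cite{ADVW} gives
\begin{equation}\label{canc}
Q(f,h)=\int Bf'_*(h'-h)+(S*f)\,h,\qquad 0\le S(z)\le C|z|^\gamma .
\end{equation}
For $f\ge0$, the Carleman representation (see \cite[Section 4]{Si}) reads
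$\int Bf'_*\phi'=\int K_f(v,v')\phi(v')\,dv'$, with
\begin{equation}\label{carl}
K_f(v,v')\le\frac C{|v-v'|^{3+2s}}\int_{z\perp v'-v}f(v+z)|z|^{\gamma+2s+1}dz .
\end{equation}
Since $2s<1$, it follows that for every $r>0$
\begin{equation}\label{jump}
\int B\,(f_*+f'_*)\min\Big\{1,\frac{|v'-v|}r\Big\}
\le Cr^{-2s}\int f_*|v-v_*|^{\gamma+2s}dv_* .
\end{equation}

For a parameter $d\ge1$ we define
\begin{gather*}
\Xi(x,v)=\jp{x/d^2}^{2/(1+\beta)}+|v|^2/d^2,\\
\Lambda_f(v)=\jp v^\gamma\rho_f+\int f_*\big(|v-v_*|^\gamma
+\jp v^{-2s}|v-v_*|^{\gamma+2s}\big)\,dv_* .
\end{gather*}
The next lemma is a variant of the pointwise estimates of \cite{Si,GHS}.

\begin{lem}\label{touch}
Let $m\ge q$, and let $\Theta$ satisfy
$\frac12\le\Theta\,\Xi^{m/2}\le2$ and
$|\nabla_v\Theta|\le(m+1)\Theta/\jp v$. Suppose that, for a fixed $x$, we have
$0\le f\le A\Theta$ with equality at $v$. Then
$Q(f,f)(v)\le C_m\Lambda_f(v)f(v)$.
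\end{lem}

\begin{proof}
We use \eqref{canc}, whose last term is acceptable. Put
$r_0=d\jp{x/d^2}^{1/(1+\beta)}$. If $|v'|\ge|v|/2$ or $|v|\le r_0$, then
\[
f'-f\le A(\Theta'-\Theta)\le Cf\min\{1,|v'-v|/\jp v\},
\]
and \eqref{jump} applies. Otherwise $|v'|<|v|/2$ and $|v|>r_0$. For
$z\perp v'-v$ we then have $|v+z|\ge c(|v|+|z|)$. As $m>3+\gamma+2s$,
\eqref{carl} gives $K_f(v,v')\le C|v|^\gamma f(v)$. These $v'$ contribute at
most $C|v|^\gamma\rho_ff(v)$.
\end{proof}

We call $f\ge0$ \emph{$r$-spread} if its mass in $\{|v|\le1/r\}$ is at most
$1/r$, and this mass is still at least $r$ after removing any one ball of
radius $r$ and any one slab of width $r$. Put
\[
\cD_f(g)=\int Bf_*(g'-g)^2+2\nu\|\nabla_vg\|_{L^2}^2 .
\]

\begin{lem}\label{coer}
If $f$ is $r$-spread and $\chi\in C_0^\infty(\R^3)$, then
\[
\|\chi g\|_{H^s}^2\le C_{r,\chi}\big(\cD_f(g)+\|g\|_{L^2}^2\big).
\]
\end{lem}

\begin{proof}
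By a partition of unity we may assume that $\chi$ is supported in a ball
$B(v_0,r/2)$. Let $\tilde f$ be the restriction of $f$ to
$B(0,1/r)\setminus B(v_0,r)$. If $\tilde f_*\ne0$ and one of $\chi,\chi'$ is
nonzero, then $|v-v_*|\asymp1$, because $\theta\le\pi/2$. Hence
\[
I:=\int b\,\one_{\theta\ge\theta_0}\tilde f_*\big((\chi g)'-\chi g\big)^2
\le C\big(\cD_f(g)+\|g\|_{L^2}^2\big).
\]
Let $\varphi$ be the Fourier transform of $\tilde f$, and let
$\xi^-=(\xi-|\xi|\sigma)/2$. The Fourier inequality of \cite{ADVW} states that
\[
I\ge c\int|\widehat{\chi g}(\xi)|^2\int_{\mathbb S^2}b\,\one_{\theta\ge\theta_0}
\big(\varphi(0)-|\varphi(\xi^-)|\big)\,d\sigma\,d\xi ,
\]
where $\theta$ is now the angle between $\xi$ and $\sigma$. The slab condition
gives $\varphi(0)-|\varphi(\zeta)|\ge c|\zeta|^2$ for $|\zeta|\le r$. So the
inner integral is at least $c|\xi|^{2s}$ for $1\le|\xi|\le c/\theta_0$. For
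larger $\xi$ we use $\nu|\xi|^2\ge c|\xi|$.
\end{proof}

Finally, let $f$ solve \eqref{reg}, let $\Theta$ be smooth, and set
$g=(f-\Theta)_+$ and $u=g^2$. By \eqref{canc} and convexity,
\begin{equation}\label{ren}
\cL u=Q(f,u)-\Gamma+(S*f)u+2g\big(Q(f,\Theta)-\cL\Theta\big),
\end{equation}
where $\Gamma\ge\int Bf'_*(g'-g)^2+2\nu|\nabla_vg|^2$. In particular
$\int\Gamma\,dv\ge\cD_f(g)$.

\section{The trap and the barriers}\label{s3}

The construction involves parameters which are fixed in the order
\begin{equation}\label{order}
\delta,\quad\eps,\quad\ell,\quad w,\quad\lambda_*,\quad d,\quad Y,\quad\omega .
\end{equation}
The numbers $\delta,\eps,w$ are small and the others are large. We take
$\delta$ from Lemma \ref{evap}, and then $\eps$ such that
\begin{equation}\label{eps}
e^{11\eps}\le(1+\delta/2)^{\min\{q_0-q,\;3+3\gamma\}} .
\end{equation}
We take $\ell$ from Lemma \ref{ampl}, and $w=\ell^{-4}$. The number
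$\lambda_*$ depends only on $\ell$ and is given in Step 2 of the proof of
Proposition \ref{step}. A function is called \emph{symmetric} if it is
invariant under the symmetry group of the cube, acting on $x$ and $v$
simultaneously.

Fix a smooth $W_0:\R\to[0,20]$ with these properties. It vanishes on
$(-\infty,0]$, is convex near $0$, and is analytic with $W_0'>0$ on $(0,1)$. It
has a nondegenerate maximum $W_0(1)=20$ and is nonincreasing on $[1,\infty)$.
Let $\zeta_0\ge0$ be an even cutoff, equal to $1$ on $[-1,1]$, supported in
$[-2,2]$ and nonincreasing on $[0,\infty)$. Put
\[
W_1(z)=W_0\Big(\frac{|z|-\frac12}w\Big),\qquad
W(y)=\prod_{i=1}^3\zeta_0(y_i)\sum_{i=1}^3W_1(y_i).
\]
The trap is the potential $W(\omega x)$. We write $y=\omega x$, and from now on
\emph{all spatial integrals and measures are taken with respect to $dy$}. Let
\[
H_i=\tfrac12v_i^2+W_1(y_i),\qquad H=H_1+H_2+H_3,
\]
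\[
\cT=\{|y_i|<\tfrac12+w,\ H_i<20,\ i=1,2,3\}.
\]
The \emph{floor} is the part of $\cT$ over the unit cube $[-\frac12,\frac12]^3$,
and the \emph{wall layer} is the rest. Let $U(\tau)$ be the unitary group of
$\partial_\tau+v\cdot\nabla_y-\nabla W\cdot\nabla_v$.

\begin{lem}\label{flow}
\begin{enumerate}
\item[(a)] An invariant function in $L^3(\R^6)$ vanishes outside $\cT$.
\item[(b)] The invariant functions on $\cT$ are the functions of
$(H_1,H_2,H_3)$. If $\Pi$ is the orthogonal projection onto them, then $U$ has
continuous spectrum on $(I-\Pi)L^2(\cT)$.
\item[(c)] An invariant function $G\ge0$ is a function of $v$ on the floor,
and its integral over the wall layer is at most $w\int G\varpi\,dv$. Here
$\varpi\ge1$ is defined on the cube $\{v_i^2<40\}$ and belongs to every $L^p$,
$p<\infty$, with norms independent of $w$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $y_i\partial_iW\le0$ for $|y_i|\ge\frac12+w$. So almost every orbit
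outside $\cT$ tends to infinity in at least one direction of time, and (a)
follows from Poincar\'e's recurrence theorem.

On $\cT$ the flow is a product of three periodic motions. Let $z(h)$ be the
inverse of $W_0$ on $(0,20)$. The period at energy $h$ is
\[
P(h)=\frac2{\sqrt{2h}}+4w\int_0^h\frac{z'(h')\,dh'}{\sqrt{2(h-h')}} .
\]
It is analytic and not constant. Hence, for $k\in\mathbb Z^3\setminus\{0\}$,
all level sets of $\sum k_i/P(H_i)$ are null, which gives (b). The second term
of $P(h)$ is the time spent in the wall layer. Its ratio to the first is at
most $Cw(1+|\log(20-h)|)$, which gives (c).
\end{proof}

We next describe the compression. Let $\zeta(y)$ be a radial cutoff equal to
$1$ for $|y|\le20$ and supported in $|y|\le21$. Given $t_1\in(0,1)$ and
$1\le\kappa\le\lambda\le\lambda_*$, put $\mu=\lambda/\kappa$. Consider the
potential that is successively equal to
\begin{itemize}
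\item $W(y)$ on $[0,t_1]$,
\item $\frac12|y|^2\zeta(y)$ during the time $\pi/(2\omega)$,
\item $\frac12\mu^2|y|^2\zeta(y)$ during the time $\pi/(2\mu\omega)$,
\item $\kappa^{-2}W(\kappa^{1+\beta}y)$, which is the trap in the next scale.
\end{itemize}
Each jump is smoothed by a fixed convex interpolation in the time
$\omega^{-2}$ that follows it. We call the result an \emph{admissible}
potential, and denote by $t_2=t_1+O(1/\omega)$ the end of the last
interpolation. In the limit $\omega\to\infty$, the flow from $t_1$ to $t_2$
acts on $\cT$ as
\begin{equation}\label{lens}
(y,v)\longmapsto(-y/\mu,\,-\mu v).
\end{equation}
Both $|x||\nabla_xV|$ and $\int_{t_1}^{t_2}\|\nabla_xV\|_\infty dt$ are bounded
in terms of $w$ and $\lambda_*$ alone.

The basic barrier is $\Phi_0=\ell\,\Xi^{-q/2}$. It satisfies, for $\kappa\ge1$,
\begin{equation}\label{Phi0}
R_\kappa\Phi_0\le\kappa^{q-q_0}\Phi_0,\qquad
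|v\cdot\nabla_x\Phi_0|+|\nabla_v\Phi_0|\le\frac Cd\,\Phi_0 .
\end{equation}
We fix $d$ so large that the errors $O(1/d)$ below are negligible compared with
$\eps$. If $0\le f\le2\Phi_0$, a direct integration using \eqref{q} shows that
for every $\eps'>0$
\begin{equation}\label{crude}
\Lambda_f\le\eps'+C_{\eps'}\jp v^\gamma\jp x^{-a}.
\end{equation}
For the same functions, $\Lambda_f\to0$ on bounded sets of velocities when
$\rho_f\to0$, uniformly in $f$. Also, $f$ is $r$-spread whenever
$\rho_f\ge\rho_0>0$, with $r$ depending on $\rho_0$.

Since $\gamma<1$, a fast particle crosses the region where $\Lambda_f$ is large
with few collisions. We express this through a multiplier of the kind used in
the moment lemma of \cite{LP}.

\begin{lem}\label{psi}
Given $C_*$, there are a smooth $\Psi(x,v)$ and a compact set
$\cB\subset\R^6_{x,v}$, both independent of $\omega$, with
$|\Psi|\le\eps/2$ and $|\nabla_v^j\Psi|\le\jp v^{-j}$ for $j=1,2$, and with the
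following property. For every admissible potential and every
$0\le f\le2\Phi_0$,
\[
D\Psi\ge-\eps\ \text{ everywhere},\qquad
D\Psi\ge C_*\Lambda_f-2\eps\ \text{ outside }\cB .
\]
\end{lem}

\begin{proof}
By \eqref{crude}, $C_*\Lambda_f\le\eps/2+C_0\jp v^\gamma\jp x^{-a}$. Take
\[
\Psi=C_1\big(1-\zeta_0(|v|/R)\big)\,\zeta_0(|x|/|v|)\,
|v|^{\gamma-2}\jp x^{-a}\,x\cdot v .
\]
We have $v\cdot\nabla_x(\jp x^{-a}x\cdot v)\ge(1-a)|v|^2\jp x^{-a}$. The
function $\Psi$ and the term in which $\zeta_0(|x|/|v|)$ is differentiated are
$O(C_1R^{\gamma-a})$. The force term is $O(C_1R^{\gamma-2})$, since
$|x||\nabla_xV|$ is bounded. Choosing $C_1$ and then $R$ large, we get
\[
D\Psi\ge C_0\jp v^\gamma\jp x^{-a}\one_{\{|v|\ge2R,\ |x|\le|v|\}}-\eps .
\]
On the complement of the set in the indicator, $\jp v^\gamma\jp x^{-a}$ tends
to zero at infinity.
\end{proof}

This lemma has three consequences. We fix $C_*$ larger than $C_q$ and than the
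constant in \eqref{f3} below.

\emph{Continuation.} Suppose that $f$ is a Schwartz solution of \eqref{reg}
with $f\le2\Phi_0$. Apply Lemma \ref{psi} with $C_m$ in place of $C_*$, and use
Lemma \ref{touch} at a first point of contact. We see that $f$ stays below
$Ae^{Ct+\Psi}\Xi^{-m/2}$, for every $m$. Here $A$ is determined by the datum,
and $C$ may depend on $\omega$ and $m$ but not on the regularization. The
regularized $Q$ is a bounded bilinear operator on $\Xi^{-m/2}L^\infty$ for
large $m$, and it obeys the Leibniz rule. Therefore \eqref{reg} has a unique
nonnegative Schwartz solution for Schwartz data, and this solution continues as
long as $f\le2\Phi_0$. Symmetry is preserved.

\emph{A barrier in the trap.} For $V=W(y)$ and $0\le t\le1$ put
\[
\Phi=\ell\,e^{2\eps+5\eps t+\Psi}\big(\Xi+2W/d^2\big)^{-q/2}.
\]
Then $\Phi(0)\ge e^\eps\Phi_0$ and $\Phi\le e^{8\eps}\Phi_0$. The energy
$\frac12|v|^2+W$ is conserved by the flow. So, for small $\nu$ and
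$f\le2\Phi_0$,
\begin{equation}\label{super}
\cL\Phi\ge3\eps\Phi\ \text{ everywhere},\qquad
\cL\Phi>C_*\Lambda_f\Phi\ \text{ outside }\cB .
\end{equation}
By Lemma \ref{touch}, a solution can touch $\Phi$ for the first time only at a
point of $\cB$.

\emph{An integral bound.} Let $\cY(t)=\iint f^3e^{-\Psi}dy\,dv$. By
\eqref{canc} and convexity, $\cL(f^3)\le Q(f,f^3)+2(S*f)f^3$. With \eqref{weak}
and \eqref{jump} this gives, for small $\nu$,
\begin{equation}\label{f3}
\cY'\le\iint f^3e^{-\Psi}\big(C\Lambda_f-D\Psi+\eps\big).
\end{equation}
Choose $\rho_1>0$ such that $C_*\Lambda_f\le\eps$ on $\cB$ when
$\rho_f\le\rho_1$. As long as $f\le2\Phi_0$,
\begin{equation}\label{Y}
\cY'\le3\eps\cY+C_2\min\big\{\cY,\ |\{y:\rho_f\ge\rho_1\}|\big\},
\end{equation}
where $C_2$ depends neither on $Y$ nor on $\omega$.

\section{One step of evaporation}\label{s4}

Let $\cC$ be the set of symmetric nonnegative Schwartz functions such that
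\[
f\le\Phi_0,\qquad\iint f^3\le Y,\qquad
\Big|\iint_\cT f-1\Big|\le\delta,\qquad
\Big|\iint_\cT Hf-1\Big|\le\delta .
\]
It contains compactly supported functions if $\ell$ and $Y$ are large.

\begin{prp}\label{step}
The parameters \eqref{order} can be chosen so that the following holds. Let
$\nu\le1/\omega$, $M\ge\omega$ and $f(0)\in\cC$. Then there is an admissible
potential, with $\kappa\ge1+\delta/2$, for which the solution of \eqref{reg}
exists on $[0,t_2]$, satisfies $f\le2\Phi_0$ there, and has
$R_\kappa f(t_2)\in\cC$.
\end{prp}

We fix all the parameters except $\omega$ and argue by contradiction. Thus we
have a sequence $\omega\to\infty$, with regularizations and data, along which
the conclusion fails. We omit the index and pass to subsequences freely.

Let $f$ be the solution in the fixed trap $W$. Let $t_\omega>0$ be the first
time at which it touches $\Phi$, or $t_\omega=1$ if there is no contact before.
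We may assume that $t_\omega\to t_*$. Until the end of Lemma \ref{ampl}, time
integrals are taken over $[0,t_\omega]$. There $f\le2\Phi_0$, and $\iint f^3$
is bounded by \eqref{Y}. Five lemmas precede the proof of the proposition.

\begin{lem}\label{trunc}
Let $\Theta\ge k>0$ be smooth, bounded and Lipschitz in $v$, with
$\cL\Theta\ge0$. Let $u=(f-\Theta)_+^2$ and
$Z=\iint u(0)+|\{(t,y,v):f>\Theta\}|$. Then
\begin{equation}\label{tr1}
\sup_t\iint u+\iiint\Gamma\le CZ,\qquad \iint\rho_u^2\,dy\,dt\le CZ^{4/3}.
\end{equation}
Moreover, for every $L\ge1$,
\begin{equation}\label{tr2}
\iint_{|y|\ge21}\rho_u^2\,dy\,dt\le C\Big(\frac1L+\frac1\omega\Big)Z^{4/3}
+C_L\iiint_{20\le|y|\le21}u .
\end{equation}
The constants depend on $k$ and on the two bounds for $\Theta$, but not on
$\omega$.
\end{lem}

\begin{proof}
The function $u$ is bounded and supported in a fixed ball of velocities.
Integration of \eqref{ren} gives the first estimate, and also
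$\iiint g\cL\Theta\le CZ$.

Serre's inequality \cite{Se} states that a compactly supported integrable field
$A$ of nonnegative symmetric $4\times4$ matrices on $\R^4$ satisfies
\[
\int(\det A)^{1/3}\le C\,\|\operatorname{Div}A\|_{\mathcal M}^{4/3},
\]
where $\|\cdot\|_{\mathcal M}$ is the total variation. We use the variables
$(\tau,y)$ with $\tau=\omega t$. For an interval $I$ of values of $\tau$, let
\[
A=\one_I\int(1,v)\otimes(1,v)\,u\,dv .
\]
As $u$ is bounded, $\det A\ge c\rho_u^6$. To compute $\operatorname{Div}A$, test
\eqref{ren} against $(1,v)$, cut off outside the support of $u$, and use
\eqref{weak} and \eqref{jump}. The endpoints of $I$ and the collision terms
contribute at most $CZ$. The force contributes at most $C|I|Z$. Take
$|I|\le1$, sum over at most $\omega+1$ intervals and divide by $\omega$. This
gives the second estimate in \eqref{tr1}.

For \eqref{tr2} we multiply $A$ by $1-\zeta(y)$ and take $|I|\le L$. The force
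term disappears. It is replaced by $C\int_I\iint_{20\le|y|\le21}u$, which is at
most $CL$. There are at most $\omega/L+1$ intervals.
\end{proof}

\begin{lem}\label{conv}
The sequence $f$ converges in $L^1_{loc}$, in the variables $(t,y,v)$ with
$t<t_*$, to a symmetric invariant function $\bar f\le2\ell$ supported in $\cT$.
For every Lipschitz function $\phi$ of $H$,
\begin{equation}\label{avg}
\frac d{dt}\iint\bar f\phi=\int\!\!\int B\bar f\bar f_*
\big(\phi'\one_\cT(y,v')-\phi\big)\,dy ,
\end{equation}
with initial value $\lim\iint_\cT f(0)\phi$. Here $B$ is the original kernel.
\end{lem}

\begin{proof}
Let $\bar f$ be a weak-$*$ limit. Dividing \eqref{reg} by $\omega$, we see that
$\bar f$ is invariant. It lies in $L^3$, so it vanishes outside $\cT$ by Lemma
\ref{flow}. Since $f\ge0$, we get $f\to0$ in $L^1_{loc}$ outside $\cT$. If
$\psi(H_1,H_2,H_3)$ is smooth and supported in $\cT$, then $\iint f\psi$ is
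Lipschitz in $t$, uniformly in $\omega$. Hence $\Pi(\one_\cT f(t))$ converges
weakly to $\bar f(t)$ for every $t<t_*$.

We next show that velocity averages converge strongly. We use the averaging
lemma of \cite{DL}: if a sequence is bounded in $L^2_{loc}$, and its images
under $\partial_\tau+v\cdot\nabla_y$ are bounded locally in
$L^2_{\tau,y}H^{-m}_v$, then its velocity averages are compact in $L^2_{loc}$.
Fix $\chi\in C_0^\infty(\R^3)$. By this lemma, the map
$h\mapsto\int\chi\,U(\tau)h\,dv$ is compact from $L^2(\cT)$ to
$L^2((0,1)\times\R^3)$. By Lemma \ref{flow}(b) and the RAGE theorem in its
uniform form \cite[Theorem XI.115]{RS},
\[
\frac1L\int_0^L\Big\|\int\chi\,U(\tau)(I-\Pi)h\,dv\Big\|_{L^2_y}^2d\tau
\le e(L)\|h\|_{L^2}^2,\qquad \lim_{L\to\infty}e(L)=0 .
\]
Now fix $t<t_*$. Any subsequence of $\one_\cT f(t+\tau/\omega)$, $0\le\tau\le L$,
has a further subsequence that converges weakly to some $U(\tau)h$, with
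$\Pi h=\bar f(t)$. Its velocity averages converge strongly. Therefore
\[
\limsup_{\omega\to\infty}\frac1L\int_0^L\Big\|\int\chi\,
\big(\one_\cT f(t+\tau/\omega)-\bar f(t)\big)dv\Big\|^2_{L^2_y}d\tau\le Ce(L).
\]
Integrating in $t$ and letting $L\to\infty$ gives the claim.

Apply Lemma \ref{trunc} with a constant $\Theta=k$. By Lemma \ref{coer},
$(f-k)_+$ is bounded in $L^2_{t,y}H^s_v$ on the set where $\rho_f\ge\rho_0$,
locally in $y$. On the complement, $\|f\|_{L^1_v}\le\rho_0$. Since $k$ and
$\rho_0$ are arbitrary, translations in $v$ are equicontinuous on the sequence
$f$ in $L^1_{loc}$. Together with the convergence of averages, this gives
strong convergence.

We can now pass to the limit in the equation for $\iint f\psi$. Large
velocities are controlled by $f\le2\Phi_0$, \eqref{jump} and $q>3+\gamma+2s$.
Finally let $\psi=\phi\chi_n$, where $\chi_n$ increases to $\one_\cT$ and is a
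product of cutoffs in the variables $n(20-H_i)$. Put
$\varrho=\min_i(20-H_i)$. On $\cT$ we have
$|\chi_n'-\chi_n|\le C\min\{1,|v'-v|/\varrho\}$. By \eqref{jump}, the collision
integral is dominated by $C\varrho^{-2s}$, which is integrable on $\cT$. This
proves \eqref{avg}.
\end{proof}

\begin{lem}\label{disp}
For each $\rho_0>0$, the measure of
$\{(t,y):|y|\ge21,\ \rho_f\ge\rho_0\}$ tends to zero.
\end{lem}

\begin{proof}
If $k$ is small and $u=(f-k)_+^2$, then $\rho_u\ge c$ on this set. The $L^3$
bound shows that $Z$ is bounded. In \eqref{tr2}, the last term tends to zero by
Lemma \ref{conv}. Let $\omega\to\infty$ and then $L\to\infty$.
\end{proof}

Put $N(t)=\iint\bar f$ and $E(t)=\iint H\bar f$. A particle that leaves $\cT$
in a collision has $20\le H'\le120$. So \eqref{avg} shows that $N$ and $E$ are
continuous and nonincreasing, and that
\begin{equation}\label{cool}
20\big(N(0)-N(t)\big)\le E(0)-E(t)\le120\big(N(0)-N(t)\big).
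\end{equation}
By Lemma \ref{flow}(c) and $w=\ell^{-4}$, the mass of the wall layer is at most
$\delta$ when $\ell$ is large. Also $\int\rho_{\bar f}^3\,dy\le C$. In the next
two lemmas, constants depend only on the kernel.

\begin{lem}\label{evap}
Let $\delta$ be small, depending only on the kernel, and suppose that
$N\ge1-4\delta$ on $[0,t_*]$. Then $t_*<1$. Moreover, on the floor,
$\bar f(t,\cdot)$ is $r$-spread for an absolute constant $r$.
\end{lem}

\begin{proof}
By \eqref{cool}, the floor carries mass at most $1.1$ and energy at least
$0.9$. It therefore carries mass at least $1/200$ on $\{1\le|v|\le11\}$. The
orbit of a nonzero velocity under the group of the cube is centrally symmetric
and spans $\R^3$, so it is not contained in the union of a plane and a point.
Compactness and the symmetry of $\bar f$ now give the second assertion.

Suppose that $t_*=1$. Assume that the floor carries mass at least $m>0$ on
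$\{H\ge h\}$ for all $t\in[t',1)$, where $h\ge1/2$. This is true for $h=1/2$
and $t'=0$. At each such time, some small ball of fixed radius, centered at a
point $v_0$ with $|v_0|^2\ge2h$, carries mass at least $cm$. The mean of
$(v_0\cdot Ov_0)^2$ over the group is $|v_0|^4/3$. Choose $O$ with
$(v_0\cdot Ov_0)^2\le|v_0|^4/3$. The image of the ball under $O$ carries the
same mass, and a collision between $v_0$ and $Ov_0$ can produce
\[
|v'|^2=\tfrac14\big(|v_0+Ov_0|+|v_0-Ov_0|\big)^2\ge1.8\,|v_0|^2 .
\]
Let $\phi=(H-\frac32h)_+^2$ and $z=\iint\bar f\phi$. We choose $v_0$ with
$|v_0|$ maximal up to the radius of the balls, among those balls that carry
mass $cm$. Since $1.8>\frac32$, the collisions just described increase $\phi$
by a definite amount, for a set of $\sigma$ of definite measure. On the other
hand $(\phi-\phi')_+\le C\sqrt\phi\,|v-v'|$. Using \eqref{avg}, the
Cauchy--Schwarz inequality and the bound on $\int\rho_{\bar f}^3$, we obtain
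\[
z'\ge cm^2-C\sqrt z-C|N'| .
\]
Since $\int|N'|\,dt\le5\delta$, it follows for small $\delta$ that
$z\ge c(m)>0$ on $[t'+\frac1{20},1)$. After subtracting the mass of the wall
layer, we recover the assumption with $\frac32h$ in place of $h$, with
$t'+\frac1{20}$ in place of $t'$, and with a smaller $m$. Twelve steps give
positive mass on $\{H>60\}$, which does not meet $\cT$. This is a
contradiction.
\end{proof}

\begin{lem}\label{ampl}
Let $\ell$ be large, depending only on $\eps$ and the kernel. If
$N\ge1-4\delta$ on $[0,t_*]$, then $\bar f\le e^{\eps/4}\ell$.
\end{lem}

\begin{proof}
Let $k\ge\ell$, $G=(\bar f-k)_+$ and $z(t)=\iint G^2$. Take $\Theta=k$ in
\eqref{ren} and test against $\chi_n$. Let $\omega\to\infty$, using Fatou's
lemma for $\Gamma$, and then let $n\to\infty$. The term $Q(f,u)$ gives the part
of $-\cD_{\bar f}(G)$ in which $v'$ lies outside $\cT$, and $-\Gamma$ gives the
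remaining part. Since $f(0)\le\ell$, we find
\[
z'+\int\cD_{\bar f}(G)\,dy\le C\ell\iint(|\cdot|^\gamma*\bar f)\,G,\qquad z(0)=0 .
\]
Put $\gamma_-=\max\{-\gamma,0\}$. The convolution is at most
$C\ell^{\gamma_-/3}$ on the floor, where the density is bounded, and at most
$C\ell$ in the wall layer. Lemmas \ref{coer}, \ref{flow}(c) and \ref{evap} give
\[
z'+c\|G\|_{H^s_v}^2\le CA\int\varpi G\,dv,\qquad A=\ell^{1+\gamma_-/3},
\]
where $G$ is now evaluated on the floor.

Fix $\varsigma$ with $\gamma_-/3<\varsigma<2s/3$, and let
$\mathfrak m(k)=\operatorname*{ess\,sup}_t|\{v:\bar f>k\}|$. By the Sobolev and
H\"older inequalities,
\[
\int\varpi G\le C\,\mathfrak m(k)^{(1+\varsigma)/2}\|G\|_{H^s},\qquad
z\le C\,\mathfrak m(k)^{\varsigma}\|G\|_{H^s}^2 .
\]
Hence $z'+c\,\mathfrak m^{-\varsigma}z\le CA^2\mathfrak m^{1+\varsigma}$, and
so, for $k'>k$,
\[
(k'-k)^2\,\mathfrak m(k')\le CA^2\,\mathfrak m(k)^{1+2\varsigma}.
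\]
By Stampacchia's iteration, $\mathfrak m$ vanishes at
$\ell+CA\,\mathfrak m(\ell)^\varsigma$. Since $\mathfrak m(\ell)\le2/\ell$ and
$\varsigma>\gamma_-/3$, this level is $\ell(1+o(1))$ as $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
We proceed in three steps.

\smallskip
\textbf{Step 1.} We show that $N(t)<1-4\delta$ for some $t<t_*$. Suppose not,
allowing the case $t_*=0$. Then $t_*<1$ by Lemma \ref{evap}. So $f$ touches
$\Phi$ at the time $t_\omega$, necessarily at a point of $\cB$. Put
\[
\Theta_j=e^{-\eps}\Phi+\eps_1(2-2^{-j})e^{\eps t},\qquad j\ge0,
\]
with $\eps_1>0$ so small that $\Theta_\infty<\Phi$ on $\cB$. We have
$\cL\Theta_j\ge\eps\eps_1$ by \eqref{super}. Let
\[
g_j=(f-\Theta_j)_+,\qquad \mu_j(t,y)=|\{v:g_j>0\}|,\qquad
Z_j=\iint\mu_j\,dy\,dt .
\]
The functions $g_j$ vanish at $t=0$ and are supported in a fixed ball of
velocities.

We integrate \eqref{ren} in $v$. There is $\rho_0>0$ such that, wherever
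$\rho_f\le\rho_0$, the terms $(S*f)g_j^2$ and $2g_jQ(f,\Theta_j)$ are dominated
by $2g_j\cL\Theta_j$. So these points contribute nothing positive. Where
$\rho_f\ge\rho_0$, Lemma \ref{coer} bounds the contribution by
\[
C\int g_j\,dv-c\|g_j\|_{H^s}^2\le C\mu_j^{1+\varsigma},\qquad\varsigma=2s/3 .
\]
Consequently
\begin{equation}\label{DG}
Z_{j+1}\le C4^j\sup_t\iint g_j^2
\le C4^j\iint_{\rho_f\ge\rho_0}\mu_j^{1+\varsigma}\,dy\,dt .
\end{equation}
By \eqref{tr1}, $\iint\mu_j^2\le C16^jZ_{j-1}^{4/3}$. H\"older's inequality
then gives
\[
Z_{j+1}\le C^jZ_{j-1}^{1+\varsigma/3}\qquad(j\ge1),
\]
with $C$ independent of $\omega$.

For $j=0$ the right side of \eqref{DG} tends to zero. On $|y|\ge21$ this
follows from Lemma \ref{disp}. On $|y|\le21$ it follows from Lemmas \ref{conv}
and \ref{ampl}, because $\Theta_0\ge e^{\eps/2}\ell$ on $\cT$ and
$\Theta_0\ge\eps_1$ elsewhere. Thus $Z_1\to0$, and for large $\omega$ the
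recursion forces $Z_j\to0$ as $j\to\infty$. Hence $f\le\Theta_\infty<\Phi$ on
$\cB$ up to the time $t_\omega$, which is a contradiction.

\smallskip
\textbf{Step 2.} We choose the compression. By Step 1 and continuity, there is
$t_1\in(0,t_*)$ such that $1-4\delta<N(t_1)<1-3\delta$ and
$f(t_1)\to\bar f(t_1)$ in $L^1_{loc}$. By \eqref{cool},
$E(t_1)\le1-39\delta\le N(t_1)^5$. For $\lambda\ge1$ put
\[
n(\lambda)=\iint_{\lambda^2\max v_i^2<40}\bar f(t_1),\qquad
K(\lambda)=\iint_{\lambda^2\max v_i^2<40}\tfrac12|v|^2\bar f(t_1).
\]
These are Lipschitz functions with $-K'\ge-20\lambda^{-2}n'$. We have
$K(1)\le n(1)^5<n(1)$. As long as $\lambda^2K\le n$ and $n>0$, it follows that
$(\log K)'\le20(\log n)'$, and hence $K\le n^5$. On the other hand,
$\bar f\le2\ell$ implies $K\ge c\ell^{-2/3}n^{5/3}$. So $n$ and $K$ remain
bounded below in terms of $\ell$. The equality $\lambda^2K=n$ is therefore
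reached at some $\lambda\le\lambda_*(\ell)$. We fix the first such $\lambda$.
It satisfies $\lambda\ge n^{-2}$, and $n=n(\lambda)\le1-3\delta$.

Define $\kappa$ by $\kappa^{3-\gamma+2\beta}n=1$. Since
$2+\beta\le3-\gamma+2\beta\le6$,
\begin{equation}\label{kappa}
1+\delta/2\le\kappa\le\lambda,\qquad
\kappa^{2+\beta}/\lambda\le n\le1-3\delta .
\end{equation}
From now on $f$ denotes the solution for the admissible potential with the
parameters $(t_1,\kappa,\lambda)$.

\smallskip
\textbf{Step 3.} We check that $R_\kappa f(t_2)\in\cC$ for large $\omega$. On
$[t_1,t_2]$ we use the barrier
\[
\Phi_0\exp\Big(8\eps+\Psi+\int_{t_1}^t
\Big(C'+\frac Cd\|\nabla_xV\|_\infty\Big)dt'\Big).
\]
Here $C$ is the constant of \eqref{Phi0}, and $C'$ is independent of $\omega$
and so large that contact on $\cB$ is excluded too. Since
$t_2-t_1=O(1/\omega)$ and $d$ is large, $f\le e^{10\eps}\Phi_0$ on $[0,t_2]$.
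By \eqref{eps} and \eqref{Phi0}, $R_\kappa f(t_2)\le\Phi_0$.

Next, \eqref{Y} and Lemma \ref{disp} give
$\iint f(t_2)^3\le e^{10\eps}Y+C_3$ for large $\omega$, with $C_3$ independent
of $Y$. The map $R_\kappa$ multiplies this integral by $\kappa^{-3-3\gamma}$.
By \eqref{eps} the result is at most $e^{-\eps}Y+C_3$. This is at most $Y$ if
$Y$ was chosen large enough.

Finally, collisions and viscosity are negligible in the weak sense on
$[t_1,t_2]$. So $f(t_2)$ converges weakly to the image of $\bar f(t_1)$ under
\eqref{lens}. Followed by the rescaling, this map is
\[
(y,v)\longmapsto(-\kappa^{2+\beta}y/\lambda,\,-\lambda v).
\]
By \eqref{kappa} and $w\le\delta$, it sends all of $\cT$ over the unit cube,
where $W=0$. The mass and the energy of $R_\kappa f(t_2)$ in $\cT$ therefore
tend to $\kappa^{3-\gamma+2\beta}n=1$ and
$\kappa^{3-\gamma+2\beta}\lambda^2K=1$. Thus the conclusion of the proposition
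holds for large $\omega$, contrary to our assumption.
\end{proof}

\section{Blow-up for the Boltzmann equation}\label{s5}

We now prove Theorem \ref{main}. All the parameters \eqref{order} are fixed,
and we return to the measure $dx$. Choose a compactly supported $F\in\cC$ and a
small $c_0>0$, and set $f_0=R_{c_0}F$.

\smallskip
\textbf{Step 1. The iteration.} Consider \eqref{reg} with
$\theta_0=\nu=1/M$. We apply Proposition \ref{step} to $R_{1/c_0}f$, rescale by
the resulting $\kappa$, and repeat. This produces times $T_k$, with $T_0=0$,
and scales $c_k$ such that
\[
\lambda_*^{-1}\le\frac{c_{k+1}}{c_k}\le(1+\delta/2)^{-1},\qquad
\omega^{-1}\le\frac{T_{k+1}-T_k}{c_k^\beta}\le2,
\]
and
\begin{equation}\label{stage}
R_{1/c_k}f(T_k)\in\cC,\qquad
R_{1/c_k}f(t)\le2\Phi_0\quad\text{for }T_k\le t\le T_{k+1}.
\end{equation}
The successive potentials join smoothly. Rescaling increases the viscosity, so
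the condition $\theta_0\le\nu$ persists. The other conditions on the
regularization hold for a number of steps that tends to infinity as $\nu\to0$.
Denote the solution and the potential by $f_\nu$ and $V_\nu$.

\smallskip
\textbf{Step 2. The limit $\nu\to0$.} The parameters of each step range over a
bounded set. Along a diagonal sequence they converge for every $k$. We keep the
notation $T_k,c_k$ for the limits and put $T=\lim T_k$. Then
$T-T_k\asymp c_k^\beta$, and $V_\nu\to V$ in $C^\infty$ on compact subsets of
$[0,T)\times\R^3$. On $[T_k,T_{k+1}]$ the potential is supported in
$|x|\le Cc_k^{1+\beta}$, and
\[
|\partial_t^i\nabla_x^j\nabla_xV|\le
C_{ij}\,c_k^{1-\beta-i\beta-j(1+\beta)}.
\]
We set $V(T,\cdot)=0$. Then $V$ is smooth away from $(T,0)$, and
\[
\|\nabla_xV\|_{C^\alpha}\le Cc_0^{1-\beta-\alpha(1+\beta)} .
\]
This bound and $T$ tend to zero with $c_0$. So do the mass, energy and entropy
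of $f_0$, because its mass is proportional to $c_0^{3-\gamma+2\beta}$.

By the continuation argument of Section \ref{s3}, applied to finitely many
steps, the functions $f_\nu$ satisfy (i) uniformly in $\nu$. They are
equicontinuous in time with values in distributions, and their velocity
averages are compact by the averaging lemma. Using \eqref{weak}, we conclude
that a weak-$*$ limit $f$ is a weak solution of \eqref{B}. It satisfies (i).

The upper bound in \eqref{stage} passes to the limit. So does the lower bound
$1-\delta$ for the mass of $R_{1/c_k}f(T_k)$ in the fixed bounded set $\cT$.
Hence
\[
\|f(T_k)\|_{L^\infty}\asymp c_k^{-3-\gamma-\beta},\qquad
\|\rho_f(T_k)\|_{L^\infty}\asymp c_k^{-\gamma-\beta}.
\]
Since $\gamma+\beta>\gamma+2s>0$, this proves (ii).

\smallskip
\textbf{Step 3. Comparison with a smooth solution.} We use a weighted $L^1$
estimate in the spirit of \cite{DM}. Let $\tilde f$ be a smooth solution on
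$[0,T']$ with datum $f_0$, and let $h=f_\nu-\tilde f$ and $m=\jp v^2$. With the
regularized operators,
\[
\cL h=Q(f_\nu,h)+Q(h,\tilde f)+r_\nu,\qquad
\int_0^{T'}\!\!\iint|r_\nu|\,m\longrightarrow0 .
\]
At each point $(t,x)$,
\[
\int Q(f_\nu,h)\operatorname{sgn}(h)\,m\,dv\le\int Bf_{\nu*}|h|\,(m'-m).
\]
We also write
$mQ(h,\tilde f)=Q(h,m\tilde f)+\int Bh'_*\tilde f'(m-m')$. By \eqref{canc} and
the mean value theorem, the first term has $L^1_v$ norm at most $C\int|h|m\,dv$,
because $\tilde f$ is a Schwartz function and $2s<1$. Since
$|m'-m|=|m'_*-m_*|$, the second has norm at most
$\int B\tilde f_*|h||m'-m|$.

Substitute $f_\nu=\tilde f+h$ and add these estimates. Apart from
$C\int|h|m\,dv$, the sum is at most
\[
2\int B\tilde f_*|h|\,(m'-m)_++\int B|h_*||h|\,|m'-m| .
\]
Now $(m'-m)_+\le C\theta\jp v\jp{v_*}^2$ and $\gamma<1$, so the first integral
is at most $C\int|h|m\,dv$. For the second we use
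$|m'-m|\le C\theta(m+m_*)$. We put the larger weight on one factor $h$, which
decays rapidly by (i), uniformly in $\nu$. This integral is then also at most
$C\int|h|m\,dv$. Finally $|\cL m|\le Cm$ and $|Dm|\le Cm$ on $[0,T']$.
Gronwall's lemma gives $\sup_t\iint|h|m\to0$. Hence $f=\tilde f$ on $[0,T']$,
which is (iii). The proof of Theorem \ref{main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg,
Entropy dissipation and long-range interactions,
Arch. Ration. Mech. Anal. 152 (2000), 327--355.

\bibitem{AMUXY} R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang,
Regularizing effect and local existence for the non-cutoff Boltzmann equation,
Arch. Ration. Mech. Anal. 198 (2010), 39--123.

\bibitem{BCGJVY} J. Bedrossian, J. Chen, M. P. Gualdani, S. Ji, V. Vicol,
J. Yang, Finite time singularities in the Landau equation with very hard
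potentials, arXiv:2602.05981.

\bibitem{CGN} F.-U. Caja-L\'opez, M. P. Gualdani, A. Nota, The Landau equation:
well-posedness and singularities of homoenergetic solutions, arXiv:2611.05236.

\bibitem{CLX} H. Chen, W.-X. Li, C.-J. Xu, Gevrey hypoellipticity for a class
of kinetic equations, Comm. Partial Differential Equations 36 (2011), 693--728.

\bibitem{CGJSY} J. Chen, M. P. Gualdani, S. Ji, W. Sun, J. Yang, Finite-time
singularities in the non-cutoff Boltzmann equation with very hard potentials,
arXiv:2612.22151.

\bibitem{CLX2} J.-L. Chen, W.-X. Li, C.-J. Xu, Sharp regularization effect for
the non-cutoff Boltzmann equation with hard potentials,
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire.

\bibitem{DM} L. Desvillettes, C. Mouhot, Stability and uniqueness for the
spatially homogeneous Boltzmann equation with long-range interactions,
Arch. Ration. Mech. Anal. 193 (2009), 227--253.

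\bibitem{DL} R. J. DiPerna, P.-L. Lions, Global weak solutions of
Vlasov--Maxwell systems, Comm. Pure Appl. Math. 42 (1989), 729--757.

\bibitem{GHS} W. Golding, C. Henderson, L. Silvestre, Pointwise bounds and
obstructions to blowup for the Landau and Boltzmann equations,
arXiv:2605.20426.

\bibitem{GS} P. T. Gressman, R. M. Strain, Global classical solutions of the
Boltzmann equation without angular cut-off,
J. Amer. Math. Soc. 24 (2011), 771--847.

\bibitem{IS} C. Imbert, L. Silvestre, Global regularity estimates for the
Boltzmann equation without cut-off, J. Amer. Math. Soc. 35 (2022), 625--703.

\bibitem{JSWZZ} N. Jiang, F. Shao, D. Wei, Z. Zhang, K. Zhou, On blow-up for
the cut-off Boltzmann equation with very hard potentials, arXiv:2611.02970.

\bibitem{KD} W. Ketterle, N. J. van Druten, Evaporative cooling of trapped
atoms, Adv. At. Mol. Opt. Phys. 37 (1996), 181--236.

\bibitem{LP} P.-L. Lions, B. Perthame, Lemmes de moments, de moyenne et de
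dispersion, C. R. Acad. Sci. Paris S\'er. I 314 (1992), 801--806.

\bibitem{LRW} O. J. Luiten, M. W. Reynolds, J. T. M. Walraven, Kinetic theory
of the evaporative cooling of a trapped gas, Phys. Rev. A 53 (1996), 381--389.

\bibitem{MX} Y. Morimoto, C.-J. Xu, Hypoellipticity for a class of kinetic
equations, J. Math. Kyoto Univ. 47 (2007), 129--152.

\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics III:
Scattering Theory, Academic Press, 1979.

\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid
dynamics, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 35 (2018),
1209--1234.

\bibitem{SS} D. Serre, L. Silvestre, Multi-dimensional Burgers equation with
unbounded initial data: well-posedness and dispersive estimates,
Arch. Ration. Mech. Anal. 234 (2019), 1391--1411.

\bibitem{Si} L. Silvestre, A new regularization mechanism for the Boltzmann
equation without cut-off, Comm. Math. Phys. 348 (2016), 69--100.

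\end{thebibliography}

\end{document}
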